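\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand\Comp{\mathbb{C}}
\newcommand\Int{\mathbb{Z}}
\newcommand\Rat{\mathbb{Q}}
\newcommand\LL{\mathcal{L}}
\newcommand\RR{\mathcal{R}}
\newcommand\TT{\mathcal{T}}
\newcommand\QC{\mathcal{Q}^C}
\newcommand\pe{\mathfrak{p}}
\newcommand\Gr{\operatorname{Gr}}
\newcommand\Pf{\operatorname{Pf}}
\newcommand\ch{\operatorname{ch}}
\newcommand\tr{\operatorname{tr}}

\title{Symplectic $Q$-Functions, Periplectic Characters\\ and $L$-Classes of Schubert Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that symplectic $Q$-functions belong to the Schubert calculus of $L$-classes,
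the characteristic classes that compute signatures:
their dual basis represents resolved skew-symmetric degeneracy loci.
For Grassmannians we identify this calculus with the representation theory of the periplectic Lie superalgebra.
The Goresky--MacPherson $L$-classes of Schubert varieties are its irreducible supercharacters,
and the $L$-class of a general intersection of two Schubert varieties is given by
the composition multiplicities of a tensor product.
It follows that these multiplicities are invariant under transposition of partitions.
Finally we prove Okada's positivity conjecture for the coproduct of symplectic $Q$-functions
in the first degree that the shifted Littlewood--Richardson rule does not cover.
\end{abstract}

\section{Introduction}

The purpose of this paper is to find the geometry behind symplectic $Q$-functions,
and to work out that geometry for Grassmannians.
The cohomology theory involved is the one attached to the signature.
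On Grassmannians it turns out to be governed by the periplectic Lie superalgebra $\pe(k)$,
just as ordinary cohomology is governed by $\mathfrak{gl}_k$.

Schur functions are both irreducible characters of $GL_k$ and fundamental classes of Schubert varieties.
Consequently tensor product multiplicities are intersection numbers.
Schur $P$-functions similarly represent skew-symmetric degeneracy loci \cite{Pragacz}.
Okada \cite{Okada} studied their symplectic analogue, obtained from Hall--Littlewood functions of type $C$ at $t=-1$.
He found a tableau formula and a Pieri rule and made several positivity conjectures,
but no geometric interpretation was given.

We now state the results. Write $\zeta=\sqrt{-1}$.
For a vector bundle $E$ with Chern roots $h_j$, let $\LL(E)=\prod_j h_j/\tanh h_j$.
Goresky and MacPherson \cite{GM} attached to every compact complex variety $X$ of pure dimension
a class $\LL_*(X)\in H_*(X;\Rat)$.
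It equals $\LL(TX)\cap[X]$ if $X$ is smooth, and its degree is the signature of intersection homology.
If $X$ is given with a map to an ambient variety, we use the same symbol for the image of this class.

Let $G=\Gr(k,n)$ be the Grassmannian of $k$-planes in $\Comp^n$,
and let $h_1,\dots,h_k$ be the Chern roots of the dual tautological bundle.
Let $\RR$ be the set of partitions contained in the rectangle $((n-k)^k)$,
and let $X_\lambda\subset G$ be the Schubert variety of codimension $|\lambda|$ indexed by $\lambda\in\RR$.

The Lie superalgebra $\pe(k)$ consists of the endomorphisms of $\Comp^{k|k}$
that preserve a nondegenerate odd symmetric form. Its even part is $\mathfrak{gl}_k$.
For a partition $\lambda$ of length $\le k$, let $L(\lambda)$ be the simple $\pe(k)$-module in the labelling of \cite{BDE}.
Its character is the Schur polynomial $s_\lambda(y_1,\dots,y_k)$ plus terms of degrees $|\lambda|+2,|\lambda|+4,\dots$,
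and its supercharacter is
$$
S^{\pe}_\lambda(y_1,\dots,y_k)=\zeta^{-|\lambda|}\,\ch L(\lambda)(\zeta y_1,\dots,\zeta y_k).
$$
Composition multiplicities are always counted up to parity shift.

\begin{theorem}\label{thm:main1}
(proved in Section~4.3)
For every $\lambda\in\RR$, we have
$$
\LL_*(X_\lambda)=S^{\pe}_\lambda(\tanh h_1,\dots,\tanh h_k)\cap\LL_*(G).
$$
\end{theorem}

As $n$ is arbitrary, the $L$-classes in turn determine all these characters.
The resulting counterpart of the Littlewood--Richardson theorem is the following.

\begin{theorem}\label{thm:main2}
(proved in Section~4.4)
For $\mu,\nu\in\RR$ and a general $g\in GL_n$, we have
$$
\LL_*(X_\mu\cap gX_\nu)
=\sum_{\lambda\in\RR}(-1)^{(|\lambda|-|\mu|-|\nu|)/2}\,
[L(\mu)\otimes L(\nu):L(\lambda)]\;\LL_*(X_\lambda).
$$
\end{theorem}

In particular the coefficients alternate in sign, as they do in $K$-theory \cite{Buch}.
In the other direction, the geometry shows that the multiplicities $[L(\mu)\otimes L(\nu):L(\lambda)]$
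do not depend on $k$ and do not change when all three partitions are transposed (Corollary~\ref{cor:transpose}).

Next let $\QC_\lambda$, for strict partitions $\lambda$, be the universal symplectic $Q$-functions,
and define $\tilde d^\lambda_{\mu,\nu}$ by
\begin{equation}\label{eq:coproduct}
\QC_\lambda(X\cup X')=\sum_{\mu,\nu}\tilde d^\lambda_{\mu,\nu}\,\QC_\mu(X)\,\QC_\nu(X').
\end{equation}
Section~5 recalls the standard desingularizations $Y_\lambda\to B$ of the skew-symmetric degeneracy loci
of a globally generated bundle of even rank $m$ on a smooth projective variety $B$.

\begin{theorem}\label{thm:main3}
(Theorem~\ref{thm:loci})
The classes $\LL_*(Y_\lambda)$ are represented by the basis dual to $\{\QC_\lambda\}$.
If $Y_\mu$ and $Y'_\nu$ are formed from independent general sections, then
$$
\LL_*(Y_\mu\times_B Y'_\nu)=\sum_{l(\lambda)\le m}(-1)^{(|\lambda|-|\mu|-|\nu|)/2}\,\tilde d^\lambda_{\mu,\nu}\,\LL_*(Y_\lambda).
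$$
\end{theorem}

Okada conjectured that $\tilde d^\lambda_{\mu,\nu}\ge0$ \cite[Conjecture~6.3]{Okada}.
Thus his conjecture asks for the same sign pattern that Theorem~\ref{thm:main2} establishes for Grassmannians.
It is known when $|\lambda|=|\mu|+|\nu|$, where the coefficients are shifted Littlewood--Richardson numbers.
We settle the next degree, with no restriction on the shapes.

\begin{theorem}\label{thm:main4}
(proved in Section~6)
If $|\lambda|=|\mu|+|\nu|+2$, then $\tilde d^\lambda_{\mu,\nu}\ge0$.
\end{theorem}

We do not prove the conjecture for $|\lambda|\ge|\mu|+|\nu|+4$.

Some comments on earlier work are in order.
Banagl and Wrazidlo \cite{BW}, continuing work of Banagl, computed $L$-classes of a few singular Schubert varieties,
gave a recursive scheme, and pointed to the general computation as an open problem.
Lenart, Su, Zainoulline and Zhong \cite{LSZZ} identified the classes of small resolutions in hyperbolic cohomology
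with Kazhdan--Lusztig classes; see also \cite{LZZ}.
Our formula (\ref{eq:tauC}) is an $L$-class version of that fact, and we do not claim it as new.
The Temperley--Lieb action on $\pe(k)$-modules and the decomposition numbers are due to Balagovi\'c et al.\ \cite{BDE}.
Hwang and Kwon \cite{HK} expressed the irreducible characters by ribbon tilings,
which resemble tilings known for the Kazhdan--Lusztig polynomials of Grassmannians.
What is new here, as far as we know, is the equality of these characters with characteristic classes
and the resulting match of the two products.
The formula of Proposition~\ref{prop:dual} is a specialization of the universal $P$-functions of Nakagawa and Naruse \cite{NN};
its relation to symplectic $Q$-functions appears to be new.

Section~2 collects what we need about $L$-classes.
Section~3 proves that a certain Temperley--Lieb module has at most one positive basis.
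In Section~4 we construct such a basis once from geometry and once from $\pe(k)$, and deduce the first two theorems.
Sections~5 and~6 treat symplectic $Q$-functions.

\section{Basic properties of $L$-classes}

This section lists two quoted facts and derives a push-forward formula. The facts are these.

\begin{enumerate}
\item[(L1)] \cite{CS}
If $f:Y\to X$ is a small resolution, then $f_*\LL_*(Y)=\LL_*(X)$.
\item[(L2)] \cite{BSY}
For a projective variety $B$, there is a homomorphism $T_1$ from the Grothendieck group of varieties over $B$ to $H_*(B;\Rat)$
such that $T_1[f:Y\to B]=f_*\LL_*(Y)$ for $Y$ smooth and projective,
and $T_1[F\times Y\to B]=\chi_1(F)\,T_1[Y\to B]$ for all $F$ and $Y$.
Here $\chi_1$ is the $\chi_y$-genus at $y=1$.
If $F$ is defined over $\Int$ and $\#F(\mathbb F_q)=N(q)$ for a polynomial $N$, then $\chi_1(F)=N(-1)$ \cite{Katz}.
\end{enumerate}

For a morphism $f:Y\to B$ of smooth projective varieties, define $\ell(Y)\in H^*(B;\Rat)$ by
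$f_*\LL_*(Y)=\ell(Y)\cap\LL_*(B)$.

\begin{lemma}\label{lem:gysin}
\begin{enumerate}
\item[(1)]
Let $E$ be a bundle of rank $m$ on $B$, and let $\pi:Fl\to B$ be the bundle of flags
$U_1\subset\dots\subset U_l\subset E^*$ with $\dim U_j=j$.
Order the Chern roots $h_1,\dots,h_m$ of $E$ so that $h_j=-c_1(U_j/U_{j-1})$ for $j\le l$.
Suppose that $Y\subset Fl$ is cut out successively by transverse sections of bundles
whose Chern roots, taken together, are $\beta_1,\dots,\beta_s$. Then
$$
\ell(Y)=\frac1{(m-l)!}\sum_{w\in S_m}w\left(\frac{\prod_r\tanh\beta_r}{\prod_{i\le l,\ i<j\le m}\tanh(h_i-h_j)}\right).
$$
\item[(2)]
If $Y\to B$ and $Y'\to B$ are transverse, then $\ell(Y\times_BY')=\ell(Y)\,\ell(Y')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The class of $Y$ in $Fl$ is $\prod_r\beta_r$, and the normal bundle has Chern roots $\beta_r$.
The relative tangent bundle of $\pi$ has Chern roots $h_i-h_j$ ($i\le l$, $i<j$).
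Now use the multiplicativity of $\LL$ and the Gysin formula
$\pi_*\phi=\frac1{(m-l)!}\sum_w w\big(\phi/\prod(h_i-h_j)\big)$.

(2) The tangent bundle of $Y\times_BY'$ equals $TY+TY'-TB$ in $K$-theory,
and push-forward commutes with transverse base change.
\end{proof}

\section{A uniqueness theorem for positive bases}

In this section we characterize a basis by its behaviour under Temperley--Lieb operators.
The argument is modelled on Vogan's generalized $\tau$-invariant \cite{Vogan} and the star operations of \cite{KL79}.

For $\lambda\in\RR$ put $\bar\lambda_j=\lambda_j+k-j$, and view $\bar\lambda$ as a $k$-subset of $\{0,\dots,n-1\}$.
Let
$$
D(\lambda)=\{t\ge1: t\in\bar\lambda,\ t-1\notin\bar\lambda\}.
$$
This set indexes the corners of $\lambda$.
When $t\in\bar\lambda$ is understood, $\lambda^\pm$ denotes the partition obtained by replacing $t$ with $t\pm1$ in $\bar\lambda$.
Any term indexed by $\lambda^\pm$ is read as $0$ if $t\pm1\in\bar\lambda$ or $t\pm1=n$.

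Let $M$ be the complex vector space with basis $\{v_\lambda:\lambda\in\RR\}$. For $1\le t\le n-1$ define
\begin{equation}\label{eq:e}
e_tv_\lambda=\begin{cases}v_{\lambda^-}+v_{\lambda^+}&\text{if $t\in\bar\lambda$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
These are the same local moves as in the Pieri rule for symplectic $P$-functions \cite[Corollary~5.2]{Okada}.

\begin{lemma}\label{lem:TL}
If $|s-t|=1$, then $e_te_se_t=e_t$.
\end{lemma}

\begin{proof}
Identify $v_\lambda$ with $w_{\bar\lambda_1}\wedge\dots\wedge w_{\bar\lambda_k}$,
where $w_0,\dots,w_{n-1}$ is a basis of $\Comp^n$ and $w_n=0$.
Then $e_t=\alpha_t\partial_t$, where $\alpha_t$ is exterior multiplication by $w_{t-1}+w_{t+1}$
and $\partial_t$ is contraction with $w_t^*$.
The anticommutator of $\alpha_t$ and $\partial_s$ is $1$ if $|s-t|=1$, and is $0$ if $s=t$.
Since $\partial_t^2=\alpha_t^2=0$, we get
$e_te_se_t=\alpha_t(1-\alpha_s\partial_t)\partial_s\alpha_t\partial_t=\alpha_t\partial_s\alpha_t\partial_t=e_t$.
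\end{proof}

Call a basis $\{b_\lambda:\lambda\in\RR\}$ of $M$ \emph{positive} if it satisfies the following conditions:
\begin{enumerate}
\item[(P1)] $b_\lambda\in v_\lambda+\sum_{\mu\supsetneq\lambda}\Comp v_\mu$;
\item[(P2)] each $e_tb_\lambda$ is a combination of the $b_\mu$ with nonnegative integer coefficients;
\item[(P3)] $e_tb_\lambda=0$ if $t\notin D(\lambda)$.
\end{enumerate}

\begin{theorem}\label{thm:unique}
The space $M$ has at most one positive basis.
\end{theorem}

\begin{proof}
Let $\{b_\lambda\}$ be positive. If $t\in D(\lambda)$, then (P1) and (\ref{eq:e}) give
\begin{equation}\label{eq:lead}
e_tb_\lambda\in b_{\lambda^-}+\sum_{|\mu|\ge|\lambda|}\Comp b_\mu .
\end{equation}
For fixed $t$ these vectors are linearly independent.
By (P3), $\ker e_t$ is therefore spanned by the $b_\lambda$ with $t\notin D(\lambda)$,
and the remaining $b_\lambda$ give a basis of $M_t=M/\ker e_t$.

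Let $|s-t|=1$. The operator $e_t$ induces a map $\phi_{t,s}:M_t\to M_s$.
By Lemma~\ref{lem:TL}, $\phi_{t,s}$ and $\phi_{s,t}$ are mutually inverse.
Both have nonnegative integer matrices, so both are permutation matrices.
Together with (\ref{eq:lead}), this shows that
\begin{equation}\label{eq:star}
\phi_{t,s}(b_\lambda)=b_{\lambda^-}\qquad\text{if $t\in D(\lambda)$ and $s\in D(\lambda^-)$.}
\end{equation}
This rule determines the permutation.
Indeed, let $s=t+1$ and $t\in D(\lambda)$.
If $t+1\in\bar\lambda$, then (\ref{eq:star}) applies.
If not, then (\ref{eq:star}) with $s$ and $t$ exchanged gives $\phi_{s,t}(b_{\lambda^+})=b_\lambda$,
so $\phi_{t,s}(b_\lambda)=b_{\lambda^+}$.
The case $s=t-1$ is the inverse permutation.
Hence $\phi_{t,s}(b_\lambda)=b_{\lambda^*}$ for a bijection $\lambda\mapsto\lambda^*$ that does not depend on the positive basis.

Let $b'_\lambda=\sum_\mu m_{\lambda,\mu}b_\mu$ be another positive basis. Then $m_{\lambda,\lambda}=1$.
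Suppose that $m_{\lambda,\mu}\ne0$ for some $\lambda\ne\mu$, and choose such a pair with $|\mu|$ minimal.
By (P1) we have $\lambda\subsetneq\mu$.
By (P3) and the description of $\ker e_t$, we have $D(\mu)\subset D(\lambda)$.

Suppose there are $t\in D(\mu)$ and $s=t\pm1$ with $s\in D(\mu^-)$.
Applying $\phi_{t,s}$ to $b'_\lambda$ gives $m_{\lambda^*,\mu^-}=m_{\lambda,\mu}\neq0$,
where $\lambda^*\ne\mu^*=\mu^-$. This contradicts minimality.
So every $t\in D(\mu)$ satisfies $t+1\notin\bar\mu$, and also $t=1$ or $t-2\in\bar\mu$.
In other words, the nonzero parts of $\mu$ are distinct and each exceeds the next part by exactly one.
Thus $\mu=(r,r-1,\dots,1)$ for some $r$.
Then $\lambda$ has at least $r$ corners, which forces $\lambda\supset\mu$. This is a contradiction.
\end{proof}

\section{$L$-classes of Schubert varieties}

We now produce two positive bases of $M$ and compare them.

\subsection{The geometric basis}

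Fix the coordinate flag $\Comp^n=F^0\supset F^1\supset\dots\supset F^n=0$, where $F^t$ has codimension $t$.
The Schubert cell $X_\mu^\circ$ consists of the $U\in G$ such that
$$
\dim(U\cap F^t)=d_\mu(t):=\#\{j:\bar\mu_j\ge t\}\quad\text{for all $t$},
$$
and $X_\lambda$ is the union of the cells with $\mu\supset\lambda$.
For a function $\phi:\RR\to\Comp$, put $\tau(\phi)=\sum_\mu\phi(\mu)\,T_1[X^\circ_\mu\to G]$.

Let $Y$ be smooth and projective, and let $f:Y\to G$ be defined over $\Int$ and equivariant for the Borel subgroup.
Suppose that the fibre $Y_{(\mu)}$ over the coordinate point of $X_\mu^\circ$ has $N_\mu(q)$ points over $\mathbb F_q$, for polynomials $N_\mu$.
A unipotent subgroup acts simply transitively on $X_\mu^\circ$, so $f^{-1}(X_\mu^\circ)\cong Y_{(\mu)}\times X_\mu^\circ$.
By (L2),
\begin{equation}\label{eq:count}
f_*\LL_*(Y)=\tau\big(\mu\mapsto N_\mu(-1)\big).
\end{equation}
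We apply this to two resolutions of $X_\lambda$.

Zelevinsky \cite{Zel} constructed equivariant small resolutions of $X_\lambda$.
The number of $\mathbb F_q$-points in the fibre over $X^\circ_\mu$ is the corresponding Kazhdan--Lusztig polynomial,
which we write as $C_\lambda(\mu;q)$. Put $C_\lambda(\mu)=C_\lambda(\mu;-1)$. By (L1) and (\ref{eq:count}),
\begin{equation}\label{eq:tauC}
\LL_*(X_\lambda)=\tau(C_\lambda).
\end{equation}

The Kempf--Laksov resolution $Z_\lambda$ consists of the flags $U_1\subset\dots\subset U_k=U$ with $U_j\subset F^{\bar\lambda_j}$.
Choosing $U_1,U_2,\dots$ in turn, we see that its fibre over $X_\mu^\circ$ has
\begin{equation}\label{eq:kappa}
\kappa_\lambda(\mu;q)=\prod_{j=1}^k[d_\mu(\bar\lambda_j)-j+1]_q
\end{equation}
points, where $[a]_q=(1-q^a)/(1-q)$ for $a\in\Int$.
(If some argument is nonpositive, the first such argument is $0$, so the formula also covers empty fibres.)
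Put $\kappa_\lambda(\mu)=\kappa_\lambda(\mu;-1)$, and
$$
N_\lambda(y)=s_\lambda(y_1,\dots,y_k)\prod_{i<j}(1-y_iy_j).
$$

\begin{lemma}\label{lem:KL}
For $\lambda\in\RR$ we have $\tau(\kappa_\lambda)=N_\lambda(\tanh h)\cap\LL_*(G)$.
If $\lambda_1>n-k$, then $N_\lambda(\tanh h)=0$ in $H^*(G;\Rat)$.
\end{lemma}

\begin{proof}
In the flag bundle of the tautological bundle, the $j$th condition defining $Z_\lambda$ is the transverse vanishing
of $U_j/U_{j-1}\to\Comp^n/F^{\bar\lambda_j}$.
Put $y_j=\tanh h_j$, so that $\tanh(h_i-h_j)=(y_i-y_j)/(1-y_iy_j)$. Lemma~\ref{lem:gysin} gives
$$
\ell(Z_\lambda)=\sum_{w\in S_k}w\left(y_1^{\bar\lambda_1}\cdots y_k^{\bar\lambda_k}\prod_{i<j}\frac{1-y_iy_j}{y_i-y_j}\right)=N_\lambda(y).
$$
The first claim now follows from (\ref{eq:count}).
If $\lambda_1>n-k$, then the same sum is the push-forward of a multiple of $h_1^n$.
This class vanishes because $h_1$ is pulled back from $\mathbb P^{n-1}$.
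\end{proof}

Functions on $\RR$ are functions of the position of $U$ relative to the flag, so the Hecke algebra of $S_n$ acts on them.
The element $K_t=T_t+1$ sums a function over the $q+1$ flags that agree with $F^\bullet$ except possibly at $F^t$.
Its matrix entries are polynomials in $q$, and we specialize them to $q=-1$.

\begin{lemma}\label{lem:Kkappa}
At $q=-1$, we have $K_t\kappa_\lambda=\kappa_{\lambda^-}-\kappa_{\lambda^+}$ if $t\in\bar\lambda$, and $K_t\kappa_\lambda=0$ otherwise.
\end{lemma}

\begin{proof}
If $t\notin\bar\lambda$, then (\ref{eq:kappa}) does not involve $F^t$, so $K_t$ acts by $1+q$.
If $t=\bar\lambda_j$, then only the $j$th factor varies.
Put $a=d_\mu(t+1)-j+1$ and $a'=d_\mu(t-1)-j+1$.
According as $a'-a$ is $0$, $1$ or $2$, the sum of this factor over the $q+1$ flags is
$$
(1+q)[a]_q,\qquad [a+1]_q+q[a]_q,\qquad\text{or}\qquad(1+q)[a+1]_q .
$$
At $q=-1$ each of these equals $[a']_{-1}-[a]_{-1}$.
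So $K_t\kappa_\lambda$ is the difference of the two products (\ref{eq:kappa})
in which $\bar\lambda_j$ is replaced with $t-1$ and with $t+1$.
If two entries of the new sequence coincide, the product contains $[b]_{-1}[b-1]_{-1}=0$ for some $b$.
If $t+1=n$, the second product contains $[0]_{-1}=0$.
\end{proof}

The function $\kappa_\lambda$ is supported on $\{\mu\supset\lambda\}$, and $\kappa_\lambda(\lambda)=1$.
By Lemma~\ref{lem:Kkappa} we may therefore identify the space of functions on $\RR$ with $M$ by setting
$$
v_\lambda=\zeta^{|\lambda|}\kappa_\lambda,\qquad e_t=\zeta^{-1}K_t .
$$

\begin{prop}\label{prop:geom}
The vectors $\zeta^{|\lambda|}C_\lambda$ form a positive basis of $M$.
\end{prop}

\begin{proof}
Condition (P1) holds because $C_\lambda$ is also supported on $\{\mu\supset\lambda\}$ with $C_\lambda(\lambda)=1$.
For general $q$, we apply the multiplication formulas of \cite[Section~2.3]{KL79} to longest coset representatives.
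They give $K_tC_\lambda=(1+q)C_\lambda$ if $t\notin D(\lambda)$, and
$$
K_tC_\lambda=C_{\lambda^-}+\sum_\mu m_t(\mu,\lambda)\,q^{(|\mu|-|\lambda|+1)/2}\,C_\mu\qquad\text{if $t\in D(\lambda)$.}
$$
Here $|\mu|-|\lambda|$ is odd and positive,
and each $m_t(\mu,\lambda)$ is zero or a coefficient of a Kazhdan--Lusztig polynomial.
It is therefore a nonnegative integer \cite{KL80}.
Setting $q=-1$ gives (P3), and for $b_\lambda=\zeta^{|\lambda|}C_\lambda$ it gives
$e_tb_\lambda=b_{\lambda^-}+\sum_\mu m_t(\mu,\lambda)b_\mu$. This is (P2).
\end{proof}

\subsection{The periplectic basis}

The simple finite-dimensional integrable $\pe(k)$-modules $L(\lambda)$ are indexed, up to parity,
by weakly decreasing sequences $\lambda\in\Int^k$. We use three results of \cite{BDE}.
\begin{enumerate}
\item[(F1)] (Sections~3.1 and~3.3)
The thin Kac module $\nabla(\lambda)$ has character $s_\lambda(y)\prod_{i<j}(1+y_iy_j)$ and socle $L(\lambda)$.
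Its other composition factors are of the form $L(\mu)$ with $\mu\ne\lambda$ and $\mu_j\ge\lambda_j$ for all $j$.
\item[(F2)] (Section~5.2)
There are exact functors $\Theta_t$ ($t\in\Int$) such that $\Theta_t\nabla(\lambda)=0$ if $t\notin\bar\lambda$,
and $[\Theta_t\nabla(\lambda)]=[\nabla(\lambda^-)]+[\nabla(\lambda^+)]$ if $t\in\bar\lambda$.
Here a term is omitted only when $t\pm1\in\bar\lambda$.
\item[(F3)] (Corollary~8.2.2; see also \cite[Section~2.2]{ES})
We have $\Theta_tL(\lambda)=0$ unless $t\in\bar\lambda$ and $t-1\notin\bar\lambda$.
\end{enumerate}

In the complexified Grothendieck group modulo parity shift, let $\mathcal K$ be the span of the $[L(\lambda)]$ for partitions $\lambda$.
Let $\mathcal K'$ be the span of those with $\lambda_1>n-k$.

\begin{prop}\label{prop:peri}
The functors $\Theta_1,\dots,\Theta_{n-1}$ act on $\mathcal K/\mathcal K'$.
There is an isomorphism $\mathcal K/\mathcal K'\cong M$ that sends $[\nabla(\lambda)]$ to $v_\lambda$ and $\Theta_t$ to $e_t$.
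Under it, the classes $[L(\lambda)]$ ($\lambda\in\RR$) form a positive basis.
\end{prop}

\begin{proof}
By (F1), $[\nabla(\lambda)]$ lies in $\mathcal K$ if $\lambda$ is a partition, and in $\mathcal K'$ if moreover $\lambda_1>n-k$.
For $1\le t\le n-1$, the moves in (F2) create no negative entry in $\bar\lambda$, and they do not move an entry $\ge n$.
Since $\Theta_tL(\lambda)\subset\Theta_t\nabla(\lambda)$, it follows that $\Theta_t$ preserves $\mathcal K$ and $\mathcal K'$.
By (F1), the $[\nabla(\lambda)]$ with $\lambda\in\RR$ form a basis of the quotient, and (P1) holds.
Then (F2) becomes (\ref{eq:e}).
Condition (P2) holds because $\Theta_tL(\lambda)$ is a module, and (P3) is (F3).
\end{proof}

\subsection{Comparison}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
By Theorem~\ref{thm:unique}, the bases of Propositions~\ref{prop:geom} and~\ref{prop:peri} coincide.
Put $a_{\lambda,\mu}=\zeta^{|\mu|-|\lambda|}[\nabla(\lambda):L(\mu)]$.
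Expanding $v_\lambda$ in the common basis gives $\kappa_\lambda=\sum_{\mu\in\RR}a_{\lambda,\mu}C_\mu$.
Apply $\tau$, and use (\ref{eq:tauC}) and Lemma~\ref{lem:KL}. We obtain
\begin{equation}\label{eq:sys1}
N_\lambda(\tanh h)\cap\LL_*(G)=\sum_{\mu\in\RR}a_{\lambda,\mu}\,\LL_*(X_\mu)\qquad(\lambda\in\RR).
\end{equation}
On the other hand, (F1) gives
\begin{equation}\label{eq:sys2}
N_\lambda=\sum_{\mu\supset\lambda}a_{\lambda,\mu}S^\pe_\mu
\end{equation}
for every partition $\lambda$ of length $\le k$.
Inverting (\ref{eq:sys2}) degree by degree writes $S^\pe_\mu$ as a formal combination of the $N_\nu$ with $\nu\supset\mu$.
So Lemma~\ref{lem:KL} implies
\begin{equation}\label{eq:vanish}
S^\pe_\mu(\tanh h)=0\qquad\text{if $\mu_1>n-k$.}
\end{equation}
Hence the classes $S^\pe_\mu(\tanh h)\cap\LL_*(G)$ satisfy the same unitriangular system (\ref{eq:sys1})
as the classes $\LL_*(X_\mu)$. The two families are therefore equal.
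\end{proof}

\subsection{Intersections and tensor products}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Let $f:Y\to X_\mu$ and $f':Y'\to X_\nu$ be Zelevinsky resolutions.
By Kleiman's theorem \cite{Kleiman}, for general $g$ the maps $f$ and $gf'$ to $G$ are transverse,
and so are all pairs of cells $X^\circ_\alpha$ and $gX_\beta^\circ$.
A nonempty stratum $X^\circ_\alpha\cap gX^\circ_\beta$ of $X_\mu\cap gX_\nu$
has codimension $(|\alpha|-|\mu|)+(|\beta|-|\nu|)$.
The fibre of $Y\times_GY'$ over it is the product of a fibre of $f$ and a fibre of $f'$.
So $Y\times_GY'$ is a small resolution of $X_\mu\cap gX_\nu$.
By (L1), Lemma~\ref{lem:gysin}~(2) and Theorem~\ref{thm:main1},
$$
\LL_*(X_\mu\cap gX_\nu)=(S^\pe_\mu S^\pe_\nu)(\tanh h)\cap\LL_*(G).
$$
All weights of $L(\mu)\otimes L(\nu)$ have nonnegative entries, so its composition factors are indexed by partitions. Thus
$$
S^\pe_\mu S^\pe_\nu=\sum_\lambda\zeta^{|\lambda|-|\mu|-|\nu|}[L(\mu)\otimes L(\nu):L(\lambda)]\,S^\pe_\lambda,
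$$
where only even exponents of $\zeta$ occur. We conclude by (\ref{eq:vanish}) and Theorem~\ref{thm:main1}.
\end{proof}

\begin{corollary}\label{cor:transpose}
Let $\lambda,\mu,\nu$ have at most $k$ rows and at most $k'$ columns, and denote transposes by primes. Then
$$
[L(\mu)\otimes L(\nu):L(\lambda)]_{\pe(k)}=[L(\mu')\otimes L(\nu'):L(\lambda')]_{\pe(k')}.
$$
In particular, the left hand side does not depend on $k$.
\end{corollary}

\begin{proof}
The classes $\LL_*(X_\lambda)$ are unitriangular with respect to the Schubert classes, so they form a basis of $H_*(G;\Rat)$.
The duality $\Gr(k,k+k')\cong\Gr(k',k+k')$ takes $X_\lambda$ to a translate of $X_{\lambda'}$.
Now apply Theorem~\ref{thm:main2} to both Grassmannians.
\end{proof}

\begin{example}
If $\lambda_1>\dots>\lambda_k$, then $L(\lambda)=\nabla(\lambda)$ \cite[Section~3.4]{BDE}, so $S^\pe_\lambda=N_\lambda$.
For $\pe(2)$, the other modules $L(r,r)$ are one-dimensional.
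Comparing characters, we find that $L(1)\otimes L(1)$ has composition factors
$L(2)$, $L(1,1)$, $L(3,1)$, $L(3,3)$ and two copies of $L(2,2)$.
In $\Gr(2,4)$, two general Schubert divisors meet in a quadric surface, and Theorem~\ref{thm:main2} gives its $L$-class as
$$
\LL_*(X_{(2)})+\LL_*(X_{(1,1)})-2\LL_*(X_{(2,2)}).
$$
The three terms are two planes and a point. So the signature is $1+1-2=0$, as it should be.
\end{example}

\section{Symplectic $Q$-functions and degeneracy loci}

Here we compute the basis dual to the symplectic $Q$-functions and recognize it as a family of $L$-classes.

Let $Q(z)=\sum_rq_rz^r=\prod_{x\in X}(1+xz)/(1-xz)$, and put
$$
A(z,w)=\frac{(z-w)(1-zw)}{(z+w)(1+zw)}.
$$
By \cite[Proposition~2.5 and Section~3.1]{Okada}, the universal symplectic $Q$-functions are given by
\begin{equation}\label{eq:QC}
\sum_{r,s\ge0}\QC_{(r,s)}z^rw^s=A(z,w)\big(Q(z)Q(w)-1\big),\qquad
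\QC_\lambda=\Pf\big(\QC_{(\lambda_i,\lambda_j)}\big),
\end{equation}
where a zero is appended to a strict partition $\lambda$ of odd length.
They form a basis of $\Rat[q_1,q_2,\dots]$.
Fix an even integer $m$, and define power series $\hat P_\lambda$ by
$$
Q(y_1)\cdots Q(y_m)=\sum_\lambda\QC_\lambda(X)\,\hat P_\lambda(y_1,\dots,y_m).
$$
The left hand side is multiplicative under union of alphabets. So (\ref{eq:coproduct}) gives
\begin{equation}\label{eq:product}
\hat P_\mu\hat P_\nu=\sum_\lambda\tilde d^\lambda_{\mu,\nu}\hat P_\lambda .
\end{equation}

\begin{prop}\label{prop:dual}
Let $\lambda$ be a strict partition of length $l$. If $l>m$, then $\hat P_\lambda=0$. If $l\le m$, then
\begin{equation}\label{eq:dual}
\hat P_\lambda=\frac1{(m-l)!}\sum_{w\in S_m}w\left(y_1^{\lambda_1}\cdots y_l^{\lambda_l}
\prod_{i\le l,\ i<j\le m}\frac{(y_i+y_j)(1+y_iy_j)}{(y_i-y_j)(1-y_iy_j)}\right).
\end{equation}
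\end{prop}

\begin{proof}
Put $u_i=y_i/(1+y_i^2)$. Then $A_{ij}:=A(y_i,y_j)=(u_i-u_j)/(u_i+u_j)$.
By Schur's Pfaffian identity, $\Pf(A_{ij})_{i,j\in I}=\prod_{i<j\in I}A_{ij}$ for every set $I$ of even size.
By (\ref{eq:QC}), $A_{ij}Q(y_i)Q(y_j)=A_{ij}+R_{ij}$, where $R_{ij}=\sum_{r,s}\QC_{(r,s)}y_i^ry_j^s$.
Expanding the Pfaffian of this sum gives
$$
\prod_{i<j}A_{ij}\cdot\prod_iQ(y_i)=\sum_{|I|\text{ even}}\epsilon(I)\,\Pf(R_{ij})_{i,j\in I}\prod_{i<j\in I^c}A_{ij},
$$
where $\epsilon(I)$ is the sign of the shuffle $(I,I^c)$.
By the minor summation formula \cite{IW},
$$
\Pf(R_{ij})_{i,j\in I}=\sum_{\lambda_1>\dots>\lambda_{|I|}\ge0}\QC_\lambda\,\det\big(y_i^{\lambda_j}\big)_{i\in I,\,1\le j\le|I|}.
$$
Divide by $\prod_{i<j}A_{ij}$ and take the coefficient of $\QC_\lambda$.
This proves the vanishing for $l>m$, and (\ref{eq:dual}) for even $l$.
For odd $l$ it gives (\ref{eq:dual}) with $l$ replaced by $l+1$ and $\lambda_{l+1}=0$.
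The two expressions agree because
$$
\sum_{i>l}\ \prod_{j>l,\ j\ne i}\frac{u_i+u_j}{u_i-u_j}=1
$$
when $m-l$ is odd. This identity follows by summing the residues of $z^{-1}\prod_{j>l}(z+u_j)/(z-u_j)$.
\end{proof}

Let $B$ be smooth and projective, and let $E$ be a globally generated bundle of rank $m$ on $B$ with Chern roots $h_1,\dots,h_m$.
Choose general sections $\omega$ of $\bigwedge^2E$ and $\sigma_1,\sigma_2,\dots$ of $E$.
For a strict partition $\lambda$ of length $l\le m$, let $Y_\lambda$ be the variety of flags
$U_1\subset\dots\subset U_l$ in the fibres of $E^*$ such that
$$
U_l\subset\ker\omega,\qquad\text{and}\qquad\sigma_1,\dots,\sigma_{\lambda_j}\text{ vanish on }U_j\quad(1\le j\le l).
$$

\begin{theorem}\label{thm:loci}
The variety $Y_\lambda$ is smooth, and
$$
\LL_*(Y_\lambda)=\zeta^{-|\lambda|}\hat P_\lambda(\zeta\tanh h_1,\dots,\zeta\tanh h_m)\cap\LL_*(B)
$$
in $H_*(B;\Rat)$. Moreover, the product formula of Theorem~\ref{thm:main3} holds.
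\end{theorem}

\begin{proof}
Let $\lambda'$ be the transpose of $\lambda$.
Then $Y_\lambda$ is the zero locus, in the flag bundle, of the section of
$$
\Big(\textstyle\bigwedge^2E\big/\bigwedge^2U_l^\perp\Big)\oplus\displaystyle\bigoplus_{r=1}^{\lambda_1}U_{\lambda'_r}^*
$$
induced by $(\omega,\sigma_1,\sigma_2,\dots)$.
Sections of this form generate the bundle, so a general one is transverse.
The Chern roots are $h_i+h_j$ ($i\le l$, $i<j$), together with $\lambda_j$ copies of $h_j$ for each $j$.
For $y_j=\zeta\tanh h_j$ we have
$$
\frac{\tanh(h_i+h_j)}{\tanh(h_i-h_j)}=\frac{(y_i+y_j)(1+y_iy_j)}{(y_i-y_j)(1-y_iy_j)}.
$$
So the first formula follows from Lemma~\ref{lem:gysin}~(1) and Proposition~\ref{prop:dual}.
For independent general sections, the maps $Y_\mu\to B$ and $Y'_\nu\to B$ are transverse,
by the same argument on the fibre product of the two flag bundles.
The product formula now follows from Lemma~\ref{lem:gysin}~(2) and (\ref{eq:product}).
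\end{proof}

\section{Positivity of the coproduct}

This last section proves Theorem~\ref{thm:main4}.
We first reduce it to an inequality between shifted Littlewood--Richardson coefficients,
and then read that inequality off from the signatures of three Hermitian operators.

Define $f^\lambda_{\mu,\nu}$ by $P_\mu P_\nu=\sum_\lambda f^\lambda_{\mu,\nu}P_\lambda$, where $P_\lambda$ is the Schur $P$-function.
For strict partitions, write $\beta\rhd\alpha$ if $\beta$ is obtained from $\alpha$ by adding two boxes in different rows.

\begin{lemma}\label{lem:reduce}
If $|\lambda|=|\mu|+|\nu|+2$, then
$$
\tfrac12\,\tilde d^\lambda_{\mu,\nu}
=\sum_{\beta\rhd\mu}f^\lambda_{\beta,\nu}+\sum_{\beta\rhd\nu}f^\lambda_{\mu,\beta}-\sum_{\alpha:\,\lambda\rhd\alpha}f^\alpha_{\mu,\nu}.
$$
\end{lemma}

\begin{proof}
Take $m\ge|\lambda|$.
Deleting the factors $(1+y_iy_j)/(1-y_iy_j)$ from (\ref{eq:dual}) gives the usual formula for Schur $P$-functions.
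That formula makes sense for any sequence of positive integers, and it vanishes if two entries are equal.
Let $\alpha$ be a strict partition of length $l$. In the formula for $\hat P_\alpha$, the deleted factors have product
$$
1+2\sum_{i<j\le l}y_iy_j+2\sum_{i\le l}y_i\,P_{(1)}(y_{l+1},\dots,y_m)+\cdots.
$$
The last sum raises one part by $1$ and appends a new part $1$. Therefore
$$
\hat P_\alpha=P_\alpha+2\sum_{\beta\rhd\alpha}P_\beta+(\text{terms of degree}\ge|\alpha|+4).
$$
Now compare the terms of degrees $|\mu|+|\nu|$ and $|\mu|+|\nu|+2$ in (\ref{eq:product}).
\end{proof}

Let $\TT_N$ be the twisted group superalgebra of $S_N$.
It is generated by odd elements $[i,j]=-[j,i]$ satisfying
$$
[i,j]^2=1,\qquad [i,j][a,b][i,j]=-[s(a),s(b)],
$$
where $s$ is the transposition of $i$ and $j$.
The generators lie in a finite group, so every module has a Hermitian inner product in which they are self-adjoint.
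For a subset $K\subset\{1,\dots,N\}$, let $\TT_K$ be the subalgebra generated by the $[i,j]$ with $i,j\in K$.
The simple supermodules $D^\lambda$ are indexed by strict partitions of $N$.
Let $g^\lambda$ be the number of standard shifted tableaux of shape $\lambda$. We use two known facts.
\begin{enumerate}
\item[(S1)] \cite{Sergeev,VS}
Along the chain $\TT_1\subset\dots\subset\TT_N$, the module $D^\lambda$ splits into $g^\lambda$ subspaces of equal dimension,
indexed by the standard shifted tableaux, which record the successive isotypic types.
On each of them $\big(\sum_{i<r}[i,r]\big)^2$ acts by $\binom{c+1}2$, where $c$ is the content of the box containing $r$.
\item[(S2)] \cite[Theorem~8.1]{Stembridge}
Let $I\sqcup J=\{1,\dots,N\}$.
The subspace of $D^\lambda$ that is isotypic of type $\alpha$ for $\TT_I$ and of type $\beta$ for $\TT_J$ has dimension
$f^\lambda_{\alpha,\beta}\,g^\alpha g^\beta\dim D^\lambda/g^\lambda$.
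\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main4}]
Let $N=|\lambda|$, and write $\{1,\dots,N\}=I\sqcup J\sqcup\{p,r\}$ with $|I|=|\mu|$ and $|J|=|\nu|$.
Let $W\subset D^\lambda$ be the subspace that is isotypic of type $\mu$ for $\TT_I$ and of type $\nu$ for $\TT_J$.
Put $t=[p,r]$. For each $K\in\{I,J,I\cup J\}$, put
$$
x=\sum_{i\in K}[i,p],\qquad x'=t+\sum_{i\in K}[i,r],\qquad H_K=1-xt-tx .
$$
The operators $t,x,x'$ anticommute with the generators of $\TT_I$ and $\TT_J$, so they preserve $W$.
Each $H_K$ is self-adjoint, and
\begin{equation}\label{eq:sum}
H_{I\cup J}=H_I+H_J-1 .
\end{equation}
The defining relations give $x'=t-txt$ and $xx'=-x'x$. Hence $H_K=t(x'-x)=(x'-x)t$, and
\begin{equation}\label{eq:H}
H_K^2=x^2+x'^2,\qquad x'^2=H_K+tx^2t .
\end{equation}

We count the number $n_K$ of negative eigenvalues of $H_K$ on $W$.
Decompose $W$ into the subspaces $W_{\alpha,\beta}$ that are isotypic of type $\alpha$ for $\TT_K$
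and of type $\beta$ for $\TT_{K\cup\{p,r\}}$. These are stable under $t,x,x'$.
By (S1), a nonzero $W_{\alpha,\beta}$ splits further according to the order in which the two boxes of $\beta/\alpha$ are added.
By (S1) and (S2), each possible order contributes dimension $\gamma f$,
where $\gamma=g^\mu g^\nu\dim D^\lambda/g^\lambda$ and
$$
f=f^\lambda_{\beta,\nu}\ \ (K=I,\ \alpha=\mu),\qquad
f=f^\lambda_{\mu,\beta}\ \ (K=J,\ \alpha=\nu),\qquad
f=f^\alpha_{\mu,\nu}\ \ (K=I\cup J,\ \beta=\lambda).
$$
Let $c<c'$ be the contents of the two boxes, and put $a=\binom{c+1}2$ and $a'=\binom{c'+1}2$.
By (S1) and (\ref{eq:H}), on $W_{\alpha,\beta}$ we have
$$
H_K^2=a+a'\ge1,\qquad \tr H_K=\tr(x'^2-x^2).
$$
There are three cases.
\begin{enumerate}
\item[(i)]
The boxes lie in one row.
Then $c'=c+1$ and $x'^2-x^2=a'-a=\sqrt{a+a'}$. So $H_K$ is positive definite.
\item[(ii)]
The boxes lie in one column.
Then $c'=c+1$ and the box of content $c'$ comes first, so $x'^2-x^2=-\sqrt{a+a'}$.
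So $H_K$ is negative definite, on a space of dimension $\gamma f$.
\item[(iii)]
The boxes are not adjacent.
Then both orders occur, $\dim W_{\alpha,\beta}=2\gamma f$, and $\tr H_K=0$.
So $H_K$ has exactly $\gamma f$ negative eigenvalues.
\end{enumerate}
Thus $W_{\alpha,\beta}$ contributes $\gamma f$ to $n_K$ if $\beta\rhd\alpha$, and nothing otherwise.
By Lemma~\ref{lem:reduce},
$$
\gamma\,\tilde d^\lambda_{\mu,\nu}=2\,(n_I+n_J-n_{I\cup J}).
$$

Let $W^+$ be the intersection of the positive spectral subspaces of $H_I$ and $H_J$.
Its codimension in $W$ is at most $n_I+n_J$.
All positive eigenvalues of $H_I$ and $H_J$ are at least $1$.
So (\ref{eq:sum}) gives $\langle H_{I\cup J}v,v\rangle\ge\langle v,v\rangle$ for $v\in W^+$.
Therefore $n_{I\cup J}\le n_I+n_J$, and $\tilde d^\lambda_{\mu,\nu}\ge0$.
\end{proof}

\end{document}
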